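\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[A short proof of stability]{A short proof of stability in the
Busemann-Petty and Shephard problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_K(\xi)=\vol_{n-1}(K\cap\xi^\perp)$ be the section function of an
origin-symmetric body $K$ in $\R^n$. Koldobsky proved that the inequality
$f_K\le f_L+\e$ on the sphere implies
$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}+c\e$ in two situations:
when $f_K=S_K$ and $K$ is an intersection body, and when
$f_K=(-\Delta)^{\alpha/2}S_K$, $n-4\le\alpha<n-1$, and the bodies are smooth
and convex. We give a short proof of both statements, with the sharp
constants. The second is reduced, by Brunn's theorem, to the positivity of
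one elementary integral on the half-line. Fractional derivatives of parallel
section functions, analytic continuation and the spherical Parseval formula
are not needed, and the affirmative part of the Busemann-Petty problem comes
out as a special case. We also derive the companion results for projection
bodies from Cauchy's formula.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a function $f_K$ on the sphere $S^{n-1}$ is attached to each
origin-symmetric convex body $K$ in $\R^n$, $n\ge2$. One would like to know
when $f_K\le f_L$ forces $\vol_n(K)\le\vol_n(L)$. For the section function
$$S_K(\xi)=\vol_{n-1}(K\cap\xi^\perp)$$
this is the problem of Busemann and Petty \cite{BP}. The implication holds
exactly when $n\le4$; see \cite{G}, \cite{Z}, \cite{GKS}, and the book
\cite{K2} for a full account. Lutwak \cite{L} showed that it holds for every
$n$ if $K$ is an intersection body. For the projection function
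$$P_K(\xi)=\vol_{n-1}(K\vert\xi^\perp)$$
the question is due to Shephard \cite{Sh}. By the work of Petty \cite{P} and
Schneider \cite{S1}, the implication fails in general for $n\ge3$, but holds
if $L$ is a projection body. Koldobsky, Yaskin and Yaskina \cite{KYY} found
that it holds for all smooth bodies in every dimension $n\ge4$ if
$$f_K=(-\Delta)^{\alpha/2}S_K,\qquad n-4\le\alpha<n-1.$$

Koldobsky \cite{K3} proved that these comparisons are {\it linearly stable}:
the weaker hypothesis $f_K\le f_L+\e$ still gives
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}+c\e.$$
The analogous statement with $-\e$ in place of $\e$ is called {\it linear
separation}. The results are surveyed in \cite{K4} and extended in \cite{KM}
and \cite{GK}. Our subject is the stability theorem for sections, in both of
its forms: for intersection bodies \cite[Theorem 1]{K3}, and for fractional
Laplacians and arbitrary smooth convex bodies \cite[Theorem 3]{K3}. They are
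contained in Theorems \ref{th:int} and \ref{th:main} below.

The second form is the deeper one. Its proof in \cite{K3} rests on the
spherical Parseval formula and on the lemma from \cite{KYY} that
$|x|_2^{-\alpha}\|x\|_K^{-1}$ is a positive definite distribution. To prove
that lemma one establishes the regularity of weighted parallel section
functions, identifies their fractional derivatives of order $q$ with Fourier
transforms by analytic continuation in $q$, and finds the sign separately for
$q$ in $(-1,0)$, $(0,1)$, $(1,2)$ and for $q=0,1,2$.

We avoid all of these steps. First we absorb $\e$ into the function
$$g=\rho_L^{n-1}-\rho_K^{n-1}+\delta,$$
where $\rho$ denotes the radial function and $\delta$ is a multiple of $\e$.
No error term is then left to estimate on the transform side, and stability
reduces to the inequality $\int_{S^{n-1}}g\rho_K\ge0$. For an intersection
body this inequality is immediate from the definition. For a convex body we
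obtain it by testing a homogeneous extension of $g$ against smoothed
indicator functions. Brunn's theorem reduces that test to
\begin{equation}\label{sine}
\int_0^\infty r^{s-2}e^{-\tau r^2}\sin(ar)\,dr\ge0,
\qquad a\ge0,\quad \tau>0,\quad 0<s\le3,
\end{equation}
where $s=n-1-\alpha$. All the integrals converge absolutely, and no parallel
section function is ever differentiated. The same proof gives stability for
$S_K$ and all origin-symmetric convex bodies when $n\le4$, which in
\cite{K3} is deduced from the solution of the Busemann-Petty problem.

Several ingredients are borrowed. Pairing with $\rho_K$ and applying
H\"older's inequality is Lutwak's argument \cite{L}, and adding $\delta$
amounts to his radial Blaschke addition of a ball. Thus our proof of Theorem
\ref{th:int} is a shortened form of the one in \cite{K3}, and the substantial
gain is in Theorem \ref{th:main}. That positivity comes from Brunn's theorem
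is the idea of \cite{Z} and \cite{GKS}. The statement of Lemma \ref{lem:pos}
is dual to the known positive definiteness of $\|x\|^{-p}$ for every norm and
every positive $p\in[n-3,n)$; see \cite[Ch.~4]{K2}. Intersecting $K$ with
balls is taken from \cite{KYY}. The closest elementary arguments that we know
are those of Barthe, Fradelizi and Maurey \cite{BFM}, who derive the
inversion formulas of \cite{GKS} directly, and of Lin, Liu and Xiong
\cite{LLX}, who use the same Gaussian smoothing as we do in their solution of
the lower dimensional Busemann-Petty problem. Both papers represent a power
of $\rho_K$ as a (dual) Radon transform, and neither deals with fractional
Laplacians. We do not construct any such representation.

We include the separation results for sections, which require little extra
work. In Section 3 we obtain stability and separation for projection bodies
by the classical method of Petty and Schneider. The stability version of
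Yaskin's theorem \cite{Y}, stated without proof at the end of \cite{K3}, is
not considered here.

\section{Stability and separation for central sections}

A {\it star body} $M$ in $\R^n$ is a compact set, star-shaped about the
origin, whose {\it radial function} $\rho_M(x)=\max\{a\ge0:\ ax\in M\}$ is
positive and continuous on $\R^n\setminus\{0\}$. This function is homogeneous
of degree $-1$. We write $B$ for the unit Euclidean ball of $\R^n$ and
$\kappa_j=\pi^{j/2}/\Gamma(\frac j2+1)$ for the volume of the
$j$-dimensional unit ball.

The {\it spherical Radon transform} of $f\in C(S^{n-1})$ is
$Rf(\xi)=\int_{S^{n-1}\cap\xi^\perp}f$. It is self-adjoint with respect to
Lebesgue measure on the sphere. In polar coordinates,
$$\vol_n(M)=\frac1n\int_{S^{n-1}}\rho_M^n,\qquad
S_M=\frac1{n-1}R(\rho_M^{n-1}).$$
An origin-symmetric star body $K$ is an {\it intersection body} if there is a
finite non-negative Borel measure $\mu$ on $S^{n-1}$ such that
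\begin{equation}\label{def-int}
\int_{S^{n-1}}f\rho_K=\int_{S^{n-1}}Rf\,d\mu,\qquad f\in C(S^{n-1}).
\end{equation}

Given star bodies $K,L$ and $\delta\in\R$, put
$$g_\delta=\rho_L^{n-1}-\rho_K^{n-1}+\delta\rho_B^{n-1}.$$
Both stability theorems will be proved by checking that
\begin{equation}\label{goal}
\int_{S^{n-1}}g_\delta\,\rho_K\ge0.
\end{equation}

\begin{lemma}\label{lem:holder}
If \eqref{goal} holds with $\delta\ge0$, then
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}
+\delta\kappa_n^{\frac{n-1}n}.$$
\end{lemma}

\begin{proof}
By \eqref{goal} and H\"older's inequality, applied to each summand,
\begin{align*}
\vol_n(K)&\le\frac1n\int_{S^{n-1}}\rho_K\rho_L^{n-1}
+\frac\delta n\int_{S^{n-1}}\rho_K\rho_B^{n-1}\\
&\le\vol_n(K)^{\frac1n}
\Big(\vol_n(L)^{\frac{n-1}n}+\delta\kappa_n^{\frac{n-1}n}\Big).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:int}
Let $K$ be an intersection body and $L$ an origin-symmetric star body in
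$\R^n$, and let $\e>0$. If $S_K\le S_L+\e$ on $S^{n-1}$, then
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}+c_n\e,
\qquad\text{where}\quad
c_n=\frac{\kappa_n^{\frac{n-1}n}}{\kappa_{n-1}}\le1.$$
\end{theorem}

\begin{proof}
For $\delta=\e/\kappa_{n-1}$ we have $Rg_\delta=(n-1)(S_L-S_K+\e)\ge0$. So
\eqref{def-int} gives \eqref{goal}, and Lemma \ref{lem:holder} applies. The
ratios
\begin{equation}\label{ratios}
w_j=\frac{\kappa_j}{\kappa_{j-1}}=\int_{-1}^1(1-t^2)^{\frac{j-1}2}dt,
\qquad j\ge1,
\end{equation}
decrease, and hence $c_n=w_n/(w_1\cdots w_n)^{1/n}\le1$.
\end{proof}

We turn to convex bodies that need not be intersection bodies. The only
geometric result required is {\it Brunn's theorem} (see \cite[Ch.~2]{K2}):
for a convex body $D$ and $\theta\in S^{n-1}$, the parallel section function
$$A_\theta(t)=\vol_{n-1}\big(D\cap(\theta^\perp+t\theta)\big)$$
is such that $A_\theta^{1/(n-1)}$ is concave on its support.

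We use the Fourier transform
$\hat\phi(\xi)=\int_{\R^n}\phi(x)e^{-i(x,\xi)}dx$, extended to tempered
distributions by $\langle\hat f,\phi\rangle=\langle f,\hat\phi\rangle$. Thus
$\langle\hat f,\hat\phi\rangle=(2\pi)^n\langle f,\phi\rangle$ for every even
Schwartz function $\phi$.

\begin{lemma}\label{lem:pos}
Let $0<s\le3$ and $s<n$. Let $G$ and $u$ be even continuous real functions on
$\R^n\setminus\{0\}$, homogeneous of degrees $-s$ and $s-n$ respectively,
with $\hat G=u$ as distributions. If $u\ge0$, then $\int_DG(x)\,dx\ge0$ for
every origin-symmetric convex body $D$.
\end{lemma}

\begin{proof}
We start with \eqref{sine}. For $s=3$ the integral equals
$\frac{\sqrt\pi}4a\tau^{-3/2}e^{-a^2/(4\tau)}\ge0$. The case $s<3$ follows
from this one by Fubini's theorem, because
$$r^{s-2}e^{-\tau r^2}=\frac1{\Gamma(\frac{3-s}2)}
\int_0^\infty\lambda^{\frac{1-s}2}\,re^{-(\tau+\lambda)r^2}\,d\lambda.$$

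Fix $\theta\in S^{n-1}$. Since $A_\theta$ is even, Brunn's theorem shows that
for $0<y<A_\theta(0)$ the set $\{A_\theta>y\}$ is an interval with endpoints
$\pm a(y)$. Writing $A_\theta$ as the integral of the indicators of these
intervals, we find that the indicator $\chi_D$ of $D$ satisfies
$$\widehat{\chi_D}(r\theta)=\int_\R A_\theta(t)e^{-irt}dt
=\int_0^{A_\theta(0)}\frac{2\sin(a(y)r)}r\,dy.$$
Therefore, by \eqref{sine},
$$I_\tau(\theta):=\int_0^\infty r^{s-1}e^{-\tau r^2}
\widehat{\chi_D}(r\theta)\,dr\ge0.$$
Both changes in the order of integration are justified by $|\sin(ar)|\le ar$
and $s>0$.

Let $\gamma_\tau$ be the Gaussian density on $\R^n$ with Fourier transform
$e^{-\tau|\xi|_2^2}$. Then $\phi_\tau=\chi_D*\gamma_\tau$ is an even Schwartz
function, and polar coordinates give
$$(2\pi)^n\int_{\R^n}G\phi_\tau=\int_{\R^n}u\,\widehat{\phi_\tau}
=\int_{S^{n-1}}u(\theta)I_\tau(\theta)\,d\theta\ge0.$$
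We have $0\le\phi_\tau\le1$ and $\phi_\tau\to\chi_D$ in $L_1(\R^n)$ as
$\tau\to0$. Since $G$ is integrable near the origin and bounded outside every
neighborhood of it, $\int_{\R^n}G\phi_\tau\to\int_DG$.
\end{proof}

Let $M$ be an origin-symmetric star body. As in \cite{KYY} and \cite{K3}, we
regard $S_M$ as a homogeneous function of degree $-1$ on $\R^n$ and set
$(-\Delta)^{\alpha/2}S_M=(2\pi)^{-n}(|x|_2^\alpha\widehat{S_M})^\wedge$ for
$0\le\alpha<n-1$. This can be rewritten as
\begin{equation}\label{laplace}
\pi(n-1)\,(-\Delta)^{\alpha/2}S_M=\big(|x|_2^\alpha\rho_M^{n-1}\big)^\wedge.
\end{equation}
By Fourier inversion it is enough to verify the case $\alpha=0$, which is a
formula from \cite{K1}. We recall its proof. For an even Schwartz function
$\phi$ let $\Phi(\xi)=\int_0^\infty r^{n-2}\phi(r\xi)\,dr$. Fourier inversion
on the line gives
$\int_0^\infty\hat\phi(r\theta)\,dr=\pi\int_{\theta^\perp}\phi
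=\pi R\Phi(\theta)$, so
\begin{align*}
\int_{\R^n}\rho_M^{n-1}\hat\phi&=\pi\int_{S^{n-1}}\rho_M^{n-1}R\Phi\\
&=\pi(n-1)\int_{S^{n-1}}S_M\Phi=\pi(n-1)\int_{\R^n}S_M\phi.
\end{align*}

For $M=B$ the right-hand side of \eqref{laplace} is the Fourier transform of
$|x|_2^{\alpha+1-n}$. By the classical formula for this transform
\cite[p.~194]{GS}, the function $(-\Delta)^{\alpha/2}S_B$ is equal on the
sphere to the constant
$$b=\frac{2^{\alpha+1}\pi^{\frac n2-1}\Gamma(\frac{\alpha+1}2)}
{(n-1)\Gamma(\frac{n-\alpha-1}2)}>0.$$

If $M$ is {\it infinitely smooth}, that is, $\rho_M\in C^\infty(S^{n-1})$,
then the distribution \eqref{laplace} is a function, homogeneous of degree
$-1-\alpha$ and continuous off the origin \cite[Lemma 3.16]{K2}. For
$\alpha=0$ this is true of every $M$. Smoothness appears in the next theorem
only so that its hypothesis has a pointwise meaning.

\begin{theorem}\label{th:main}
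Let $\max(0,n-4)\le\alpha<n-1$ and $\e>0$. Let $K$ be an origin-symmetric
convex body and $L$ an origin-symmetric star body in $\R^n$, both infinitely
smooth if $\alpha>0$. If
\begin{equation}\label{hyp}
(-\Delta)^{\alpha/2}S_K\le(-\Delta)^{\alpha/2}S_L+\e
\qquad\text{on } S^{n-1},
\end{equation}
then
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}+c\e,$$
where
$$c=\frac{\kappa_n^{\frac{n-1}n}}b
=\frac{\sqrt\pi\,(n-1)\Gamma(\frac{n-\alpha-1}2)}
{2^{\alpha+\frac1n}\,\Gamma(\frac{\alpha+1}2)
\left(n\Gamma(\frac n2)\right)^{\frac{n-1}n}}.$$
\end{theorem}

\begin{proof}
Put $\delta=\e/b$. The function $G=|x|_2^\alpha g_\delta$ is homogeneous of
degree $-s$, where $s=n-1-\alpha$ satisfies $0<s\le3$ and $s<n$. By
\eqref{laplace} and the choice of $\delta$, the hypothesis \eqref{hyp} says
exactly that $\hat G\ge0$. By Lemma \ref{lem:pos}, for every origin-symmetric
convex body $D$,
$$\int_{S^{n-1}}g_\delta\,\rho_D^{\alpha+1}=(\alpha+1)\int_DG\ge0.$$
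If $\alpha=0$, take $D=K$. If $\alpha>0$, take $D=t^{-1}K\cap B$ and
integrate over $t>0$, using that on the sphere
$$\int_0^\infty\min(\rho_K/t,1)^{\alpha+1}dt
=\Big(1+\frac1\alpha\Big)\rho_K.$$
In both cases we get \eqref{goal}, and Lemma \ref{lem:holder} applies.
\end{proof}

Concentric Euclidean balls give equality in Theorems \ref{th:int} and
\ref{th:main}, so the constants are sharp (for Theorem \ref{th:int} this was
noted in \cite{K4}). When $n\le4$ we may take $\alpha=0$ in Theorem
\ref{th:main}. Then $b=\kappa_{n-1}$ and $c=c_n\le1$, and applying the theorem
to the pairs $(K,L)$ and $(L,K)$ we recover \cite[Corollary 1]{K3}.

\begin{corollary}
Any two origin-symmetric convex bodies $K,L$ in $\R^n$, $2\le n\le4$, satisfy
$$\left|\vol_n(K)^{\frac{n-1}n}-\vol_n(L)^{\frac{n-1}n}\right|
\le c_n\max_{S^{n-1}}|S_K-S_L|.$$
\end{corollary}

The sign of $\e$ played no role in the proofs of \eqref{goal}, so they also
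give separation. Let $r(K)=\vol_n(K)^{-1/n}\min_{S^{n-1}}\rho_K$.

\begin{theorem}\label{th:sep}
Assume the hypotheses of Theorem \ref{th:int} or of Theorem \ref{th:main},
with $+\e$ replaced by $-\e$ in the assumed inequality. In the first case put
$b=\kappa_{n-1}$. Then
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}
-\frac{\kappa_n}b\,r(K)\,\e.$$
\end{theorem}

\begin{proof}
Now \eqref{goal} holds with $\delta=-\e/b<0$. Repeat the proof of Lemma
\ref{lem:holder}, estimating the second summand by means of
$\frac1n\int_{S^{n-1}}\rho_K\ge\kappa_nr(K)\vol_n(K)^{1/n}$.
\end{proof}

In the second case $\kappa_nr(K)/b$ is exactly the constant of
\cite[Theorem 4]{K3}. In the first case $\kappa_n/b=w_n$. The ratios
\eqref{ratios} decrease, $w_1=2$, and
$w_jw_{j+1}=\kappa_{j+1}/\kappa_{j-1}=2\pi/(j+1)$. Hence
\begin{equation}\label{wallis}
\frac{2\pi}{j+1}\le w_j^2\le\frac{2\pi}j,\qquad j\ge1,
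\end{equation}
and the lower bound gives \cite[Theorem 2]{K3}.

\section{Stability and separation for orthogonal projections}

For projections the proofs in \cite{K3} use smooth approximation and Fourier
transforms of curvature functions. Once $\e$ is viewed as a multiple of
$P_B$, the original argument of Petty \cite{P} and Schneider \cite{S1} is
sufficient. We claim no new idea in this section; compare also \cite{KSZ}.

We use the following standard facts from \cite{S2}. Let $h_K$ be the support
function and $S(K,\cdot)$ the surface area measure of a convex body $K$. The
mixed volume $V_1(K,L)=\frac1n\int_{S^{n-1}}h_L\,dS(K,\cdot)$ satisfies
$V_1(L,L)=\vol_n(L)$ and {\it Minkowski's inequality}
$$V_1(K,L)\ge\vol_n(K)^{\frac{n-1}n}\vol_n(L)^{\frac1n}.$$
{\it Cauchy's formula} states that
$$P_K(\xi)=\frac12\int_{S^{n-1}}|(\xi,\theta)|\,dS(K,\theta).$$
A convex body $L$ is a {\it projection body} if $h_L=P_M$ on the sphere for
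some convex body $M$. Put $R(L)=\vol_n(L)^{-1/n}\max_{S^{n-1}}\rho_L$. The
next statement combines Theorems 5 and 6 of \cite{K3}.

\begin{theorem}\label{th:proj}
Let $K$ be a convex body and $L$ a projection body in $\R^n$, and let $\e>0$.
If $P_K\le P_L+\e$ on $S^{n-1}$, then
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}
+\sqrt{\frac{2\pi}n}\,R(L)\,\e.$$
If $P_K\le P_L-\e$ on $S^{n-1}$, then
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}-\frac\e{\sqrt e}.$$
\end{theorem}

\begin{proof}
Let $h_L=P_M$. By Cauchy's formula and Fubini's theorem,
$V_1(D,L)=\frac1n\int_{S^{n-1}}P_D\,dS(M,\cdot)$ for every convex body $D$.
Integrating the hypothesis $P_K\le P_L\pm\e P_B/\kappa_{n-1}$ against
$\frac1nS(M,\cdot)$ and applying Minkowski's inequality to $V_1(K,L)$, we get
$$\vol_n(K)^{\frac{n-1}n}\le\vol_n(L)^{\frac{n-1}n}\pm C\e,\qquad
C=\frac{V_1(B,L)}{\kappa_{n-1}\vol_n(L)^{1/n}}.$$
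Since $h_L\le R(L)\vol_n(L)^{1/n}$ on the sphere, \eqref{wallis} gives
$C\le w_nR(L)\le\sqrt{2\pi/n}\,R(L)$. In the other direction, Minkowski's
inequality gives $C\ge c_n$, and by \eqref{wallis}
\[c_n^{2n}=\prod_{j=1}^n\frac{w_n^2}{w_j^2}\ge\frac{n!}{(n+1)^n}
=\prod_{j=1}^n\Big(1+\frac1j\Big)^{-j}\ge e^{-n}.\qedhere\]
\end{proof}

\end{document}
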